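\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\qc}{G(r,p,s,n)}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\fmaj}{\mathrm{fmaj}}

\title[Coding projective reflection groups]{Coding projective reflection groups:\\
a short proof of the signed Mahonian formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biagioli and Caselli found a product formula for the distribution of the flag
major index on the projective reflection group $\qc$, weighted by a
one-dimensional character. We give a short bijective proof for all values of
the parameters. Each element is encoded by $n$ integers, given by a single
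formula, and two telescoping sums recover its flag major index and its sign.
The formulas for the classical Weyl groups, including that of Gessel and
Simion, are obtained rather than assumed.
\end{abstract}

\maketitle

\section{Introduction}

MacMahon's product formula for the major index survives when permutations are
counted with their signs. This was discovered by Gessel and Simion (see
\cite{W}), and was extended to the Weyl groups of type $B$ by Adin, Gessel and
Roichman \cite{AGR} and to those of type $D$ by Biagioli \cite{B}. All these
results are instances of a theorem of Biagioli and Caselli
\cite[Theorem 4.1]{BC}, which factors the polynomial
$\sum\chi(g)q^{\fmaj(g)}$ over the projective reflection groups $\qc$ of
\cite{C}. Here $\chi$ is a one-dimensional character and $\fmaj$ is the flag
major index.

The proof in \cite{BC} starts from the Gessel--Simion formula. It reaches the
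wreath products $G(r,n)$ by a coset decomposition, a sign-reversing involution
and a multinomial summation depending on the parity of $n$, and then passes to
quotients and subgroups. Eu, Fu and Lo \cite[\S 3]{EFL} later treated wreath
products and their parabolic quotients by means of an involution and two
insertion lemmas. They also factored the sum over the colorings of a fixed
permutation \cite[\S 5]{EFL}, which leaves a signed sum over the symmetric
group to be computed.

In this paper we deduce the whole theorem from one change of variables
(Lemma~\ref{code}). It identifies $G(r,1,s,n)$ with a product of $n$ integer
intervals, in such a way that the weighted sum becomes a product of geometric
sums. The proof works directly from the definitions. It requires no
cancellation of terms, no recurrence in $n$ and no distinction between even and
odd $n$, and no special case has to be known in advance.

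The change of variables has several precedents. For the symmetric group it is
the passage from the inversion table to the McMahon code, whose entries add up
to the major index; see Vajnovszki \cite{V}. The use of differences of
consecutive colors goes back to the definition of $\fmaj$ in \cite{C}, and is
also found in the work of Beck and Braun \cite{BB}. For wreath products our code
turns out to be a closed formula for the exponents in the factorization into
cycles of Adin and Roichman \cite{AR}. What we add is this formula, valid in the
projective setting, and the observation that it exhibits the sign as well as the
flag major index. The last section, which the proof does not use, explains the
relation with \cite{AR}.

\section{Notation and preliminaries}\label{notation}

We follow the notation of \cite{BC}. Throughout, $r,p,s,n$ are positive integers
such that $p\mid r$, $s\mid r$ and $ps\mid rn$, and
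$\zeta\eqdef\exp(2\pi\sqrt{-1}/r)$. We write $[a,b]\eqdef\{a,\ldots,b\}$ and
$[a]_q\eqdef1+q+\cdots+q^{a-1}$, and $R_r(a)\in[0,r-1]$ is the residue of $a$
modulo $r$. For a polynomial $F$, the symbol $\{F\}_{q^p}$ stands for the sum of
those terms of $F$ whose degree in $q$ is a multiple of $p$.

The elements of the wreath product $G(r,n)$ are the colored permutations
$(c_1,\ldots,c_n;\sigma)$, also written
$[\sigma(1)^{c_1},\ldots,\sigma(n)^{c_n}]$, where $\sigma\in S_n$ and
$c_i\in[0,r-1]$. Those whose color sum is a multiple of $p$ form the subgroup
$G(r,p,n)$. It contains the central subgroup $C_s$ of order $s$ whose generator
adds $r/s$ to every color, modulo $r$, and
\[
\qc\eqdef G(r,p,n)/C_s.
\]

Each $g\in G(r,1,s,n)$ has exactly one lift $(c_1,\ldots,c_n;\sigma)$ with
$c_n<r/s$. \emph{We always use this lift}, and we put $|g|\eqdef\sigma$ and
$c(g)\eqdef c_1+\cdots+c_n$. Thus $G(r,1,s,n)$ has $n!\,r^n/s$ elements, and
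\begin{equation}\label{subgroup}
\qc=\{g\in G(r,1,s,n)\mid c(g)\equiv0 \bmod p\}.
\end{equation}

\section{Flag major index and inversions}\label{stat}

Let $g=(c_1,\ldots,c_n;\sigma)\in G(r,1,s,n)$. Set $\lambda_n\eqdef c_n$, and
define $\lambda_{n-1},\ldots,\lambda_1$ by
\begin{equation}\label{lambda}
\lambda_i-\lambda_{i+1}\eqdef
\begin{cases}
r&\text{if $c_i=c_{i+1}$ and $\sigma(i)>\sigma(i+1)$,}\\
R_r(c_i-c_{i+1})&\text{otherwise.}
\end{cases}
\end{equation}
The \emph{flag major index} of $g$ is $\fmaj(g)\eqdef\lambda_1+\cdots+\lambda_n$.
This is the definition of \cite[\S 3]{BC}, with the partition
$\lambda_i=rh_i+k_i$ used there written in terms of its consecutive differences;
it does not involve $p$. By \eqref{lambda},
\begin{equation}\label{cong}
\lambda_i\equiv c_i \bmod r\quad\text{for all $i$,}\qquad\text{and so}\qquad
\fmaj(g)\equiv c(g)\bmod r.
\end{equation}

The \emph{inversion table} of $\sigma$ consists of the numbers
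\[
b_i\eqdef\#\{j<i\mid\sigma(j)>\sigma(i)\}\in[0,i-1],
\]
whose sum is the number of inversions $\inv(\sigma)$. It determines $\sigma$,
since $\sigma(i)$ is the $(b_i+1)$-th largest of $\sigma(1),\ldots,\sigma(i)$.
Moreover, for $i<n$,
\begin{equation}\label{descent}
\sigma(i)>\sigma(i+1)\iff b_i<b_{i+1}.
\end{equation}
Indeed, if $\sigma(i)>\sigma(i+1)$, then $b_{i+1}$ counts $i$ together with every
index counted by $b_i$. Otherwise every index counted by $b_{i+1}$ is also
counted by $b_i$.

\section{One-dimensional characters and the product formula}\label{main}

For $\epsilon=\pm1$ and $k\in[0,r/p-1]$ such that $s\mid kn$, the formula
\[
\chi_{\epsilon,k}(g)\eqdef\epsilon^{\inv(|g|)}\zeta^{k\,c(g)}
\]
defines a one-dimensional character of $\qc$. The condition $s\mid kn$ ensures
that any other lift of $g$ would give the same value. For $n>2$ there are no
further one-dimensional characters (see \cite[\S 4]{BC}), a fact we do not use.
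The result to be proved is \cite[Theorem 4.1]{BC}.

\begin{thm}[Biagioli--Caselli]\label{product}
With $m=\lfloor n/2\rfloor$, we have
\begin{multline*}
\sum_{g\in\qc}\chi_{\epsilon,k}(g)\,q^{\fmaj(g)}\\
=\Bigg(\prod_{i=1}^{n-1}\left[\frac{ir}{p}\right]_{(\epsilon^{i-1}\zeta^kq)^p}\Bigg)
\left[\frac{nr}{ps}\right]_{(\epsilon^{n-1}\zeta^kq)^p}
\Big\{[p]_{\zeta^kq}^{\,n-m}\,[p]_{\epsilon\zeta^kq}^{\,m}\Big\}_{q^p}.
\end{multline*}
\end{thm}

The case $r=1$ consists of the formulas of MacMahon and of Gessel and Simion.
The formulas of types $B$ and $D$ correspond to $(r,p,s)=(2,1,1)$ and $(2,1,2)$.

Let $d_i\eqdef ir$ for $i<n$, and $d_n\eqdef nr/s$. We define the \emph{code}
$(e_1,\ldots,e_n)$ of $g\in G(r,1,s,n)$ by
\begin{equation}\label{defcode}
e_i\eqdef(b_i-b_{i+1})+i\,(\lambda_i-\lambda_{i+1}),
\qquad\text{where }b_{n+1}=\lambda_{n+1}=0.
\end{equation}

\begin{lem}\label{code}
The code is a bijection from $G(r,1,s,n)$ to
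$[0,d_1-1]\times\cdots\times[0,d_n-1]$, and it satisfies
\begin{equation}\label{sums}
\sum_{i=1}^ne_i=\fmaj(g),\qquad
\sum_{i=1}^n(i-1)e_i=\inv(|g|)+2\sum_{i=1}^n(i-1)\lambda_i.
\end{equation}
\end{lem}

\begin{proof}
For $i<n$, Equations \eqref{lambda} and \eqref{descent} give the following
ranges:
\[
\begin{array}{c|cc}
 & b_i-b_{i+1} & \lambda_i-\lambda_{i+1}\\ \hline
\sigma(i)<\sigma(i+1) & [0,i-1] & [0,r-1]\\
\sigma(i)>\sigma(i+1) & [-i,-1] & [1,r]
\end{array}
\]
In either row $0\le e_i<ir$. Also $e_n=b_n+nc_n$ satisfies $0\le e_n<nr/s$,
because $b_n<n$ and $c_n<r/s$. So the code lies in the stated set.

Since $0\le b_i<i$, Equation \eqref{defcode} says that $\lambda_i$ and $b_i$ are
the quotient and the remainder of $e_i+b_{i+1}+i\lambda_{i+1}$ on division by
$i$. Taking $i=n,\ldots,1$ in turn, we recover from the code all the $b_i$ and
$\lambda_i$, and hence $\sigma$ and the colors $c_i=R_r(\lambda_i)$. The map is
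therefore injective, and it is bijective because both sets have $n!\,r^n/s$
elements.

The sums in \eqref{sums} telescope. We have $b_1=0$, and for $2\le i\le n$ the
coefficient of $b_i$ is $0$ in the first sum and $(i-1)-(i-2)=1$ in the second.
The coefficient of $\lambda_i$ is $i-(i-1)=1$ in the first sum and
$i(i-1)-(i-1)(i-2)=2(i-1)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Put $z_i\eqdef\epsilon^{i-1}\zeta^kq$. By \eqref{subgroup}, \eqref{cong} and
\eqref{sums}, an element $g\in G(r,1,s,n)$ lies in $\qc$ exactly when $p$ divides
$e_1+\cdots+e_n$, and then
\[
\chi_{\epsilon,k}(g)\,q^{\fmaj(g)}
=\epsilon^{\inv(|g|)}(\zeta^kq)^{\fmaj(g)}
=z_1^{e_1}\cdots z_n^{e_n}.
\]
Summing over the codes, we get from Lemma \ref{code}
\[
\sum_{g\in\qc}\chi_{\epsilon,k}(g)\,q^{\fmaj(g)}
=\Big\{\prod_{i=1}^n[d_i]_{z_i}\Big\}_{q^p}
=\prod_{i=1}^n\left[\frac{d_i}{p}\right]_{z_i^p}\cdot
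\Big\{\prod_{i=1}^n[p]_{z_i}\Big\}_{q^p}.
\]
For the second equality, note that $p\mid d_i$, so that
$[d_i]_{z_i}=[d_i/p]_{z_i^p}\,[p]_{z_i}$, and that a polynomial in $q^p$ can be
taken out of the braces. Finally, $z_i=\epsilon\zeta^kq$ for the $m$ even values
of $i$, and $z_i=\zeta^kq$ for the $n-m$ odd ones.
\end{proof}

\begin{exa}
Take $g=[3^3,1^3,4^1,2^1]\in G(4,2,2,4)$, so that $(d_1,\ldots,d_4)=(4,8,12,8)$.
Here $\lambda=(11,7,5,1)$ and $b=(0,1,0,2)$, and the code is $(3,5,10,6)$. Its
entries add up to $24=\fmaj(g)$, and $e_2+e_4=11$ has the same parity as
$\inv(|g|)=3$.
\end{exa}

\begin{remark}
Only the parity of the second sum in \eqref{sums} was needed. Taking
$z_i=t^{i-1}q$ in the same argument gives
\[
\sum_{g\in\qc}t^{\,\inv(|g|)+2\sum_i(i-1)\lambda_i}\,q^{\fmaj(g)}
=\Big\{\prod_{i=1}^n[d_i]_{t^{i-1}q}\Big\}_{q^p}.
\]
For $r=1$, after replacing $q$ by $tq$, this is the formula of Bright and Savage
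\cite{BS} for the joint distribution on $S_n$ of the major index and of
$\inv(\sigma)+\sum_{\sigma(i)>\sigma(i+1)}i^2$. See \cite{PS} for related work on
wreath products.
\end{remark}

\section{Factorizations}\label{fact}

We close by comparing the code with the original definition of the flag major
index. Let $s=1$, and let $t_i\eqdef[i^1,1,2,\ldots,i-1,i+1,\ldots,n]$, where
colors are read modulo $r$ and omitted colors are $0$. Adin and Roichman
\cite{AR} write each $g\in G(r,n)$ uniquely as $t_n^{a_n}\cdots t_1^{a_1}$ with
$0\le a_i<ir$, and define its flag major index as $a_1+\cdots+a_n$.

These exponents are the $e_i$. To see this, note that \eqref{cong} and
Lemma~\ref{code} give, with $c_{n+1}=0$,
\begin{equation}\label{residue}
e_i=R_{ir}\big(b_i-b_{i+1}+i(c_i-c_{i+1})\big).
\end{equation}
Let $j=\sigma^{-1}(1)$. Left multiplication by $t_n$ turns the entry $1$ into
$n$, raises its color $c_j$ by one modulo $r$, and lowers every other entry by
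one. So $b_j$ drops from $j-1$ to $0$, each of $b_{j+1},\ldots,b_n$ grows by one,
and $b_1,\ldots,b_{j-1}$ are unchanged. By \eqref{residue}, this fixes
$e_1,\ldots,e_{n-1}$ and raises $e_n$ by one modulo $nr$. Next, if $g$ ends with
the uncolored entry $n$, then $b_n=c_n=0$, so $e_n=0$ and $(e_1,\ldots,e_{n-1})$
is the code of $g$ as an element of $G(r,n-1)$. Induction on $n$ now gives
$e_i=a_i$.

Since characters are multiplicative, Theorem \ref{product} could also be derived
from this factorization, although we have not seen this done. That route needs
the description of $a_1+\cdots+a_n$ by descents \cite[Theorem 3.1]{AR}, which is
proved by induction from a case analysis of the multiplication by $t_n$. It also
needs the agreement of that description with \eqref{lambda}
\cite[Lemma 5.1]{C}, and a passage to the quotient by $C_s$. Lemma \ref{code}
takes the place of all three steps.

\begin{thebibliography}{99}

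\bibitem{AGR} R.~M. Adin, I.~M. Gessel and Y.~Roichman, \emph{Signed Mahonians},
J. Combin. Theory Ser. A \textbf{109} (2005), 25--43.

\bibitem{AR} R.~M. Adin and Y.~Roichman, \emph{The flag major index and group
actions on polynomial rings}, European J. Combin. \textbf{22} (2001), 431--446.

\bibitem{BB} M.~Beck and B.~Braun, \emph{Euler--Mahonian statistics via
polyhedral geometry}, Adv. Math. \textbf{244} (2013), 925--954; arXiv:1109.3353.

\bibitem{B} R.~Biagioli, \emph{Signed Mahonian polynomials for classical Weyl
groups}, European J. Combin. \textbf{27} (2006), 207--217.

\bibitem{BC} R.~Biagioli and F.~Caselli, \emph{Enumerating projective reflection
groups}, arXiv:1101.3676 (2011).

\bibitem{BS} K.~L. Bright and C.~D. Savage, \emph{The geometry of lecture hall
partitions and quadratic permutation statistics}, FPSAC 2010, Discrete Math.
Theor. Comput. Sci. Proc. \textbf{AN} (2010), 569--580.

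\bibitem{C} F.~Caselli, \emph{Projective reflection groups}, Israel J. Math.
\textbf{185} (2011), 155--187.

\bibitem{EFL} S.-P. Eu, T.-S. Fu and Y.-H. Lo, \emph{Signed Mahonian on parabolic
quotients of colored permutation groups}, arXiv:2008.02721 (2020).

\bibitem{PS} T.~W. Pensyl and C.~D. Savage, \emph{Lecture hall partitions and the
wreath products $C_k\wr S_n$}, Integers \textbf{12B} (2012/13), \#A10.

\bibitem{V} V.~Vajnovszki, \emph{Lehmer code transforms and Mahonian statistics
on permutations}, Discrete Math. \textbf{313} (2013), 581--589; arXiv:1203.3964.

\bibitem{W} M.~L. Wachs, \emph{An involution for signed Eulerian numbers},
Discrete Math. \textbf{99} (1992), 59--62.

\end{thebibliography}

\end{document}
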